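\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\title{An elementary proof of the no-loss estimate for hyperbolic operators with Zygmund coefficients in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $a(t,x)$ be a bounded, symmetric, uniformly positive definite matrix, and let
$$
Lu=\partial_t^2u-\dv\big(a(t,x)\nabla u\big)
$$
be the associated wave operator. When $a$ is Lipschitz in $t$, differentiating the usual energy bounds the $H^1\times L^2$ norm of $(u,\partial_tu)$ in terms of the data \cite{HS}. For rougher coefficients derivatives may be lost. This phenomenon was analysed by Colombini, De Giorgi and Spagnolo \cite{CDGS} for $a=a(t)$, and by Colombini and Lerner \cite{CL} for coefficients which are log-Lipschitz in all variables.

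Tarama \cite{T} discovered that, for $a=a(t)$, a Zygmund condition on second differences prevents any loss. His proof adds a lower order corrector to the energy; see \cite{GG} for a recent systematic study of such energies. Colombini, Del Santo, Fanelli and M\'etivier \cite{CDSFM1,CDSFM2} carried the corrector over to coefficients depending on $x$, and obtained an estimate in $H^{1/2}\times H^{-1/2}$ when $a$ is Zygmund in $(t,x)$. Colombini, Del Santo and Fanelli \cite{CDSF} then proved that no loss occurs in $H^{1-\theta}\times H^{-\theta}$, $0\le\theta<1$, when $a$ is Zygmund in $t$ and Lipschitz in $x$.

The proof in \cite{CDSF} quantises Tarama's energy by means of paradifferential calculus with parameters. It needs bounds for mixed derivatives of regularised symbols, the calculus of products and adjoints, a G\aa rding inequality, a commutator theorem of Coifman and Meyer, and paralinearisation theorems. The same scheme is followed in the later works \cite{CDSF2,CR} on oscillating coefficients. The purpose of this note is to prove the theorem of \cite{CDSF} with none of these tools. We use only the square root of a bounded positive operator, the heat equation, Plancherel's theorem, and the inequalities of Young, Minkowski and Gr\"onwall.

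The main point is that Tarama's cancellation does not require commutativity, so that no symbols are needed. If $\Omega(t)$ is a positive operator and $X$ solves
$$
\Omega X+X\Omega=\Omega',
$$
then the cancellation takes place \emph{exactly} for the energy
$$
\big(\Omega^{-1}(y'+Xy),\,y'+Xy\big)+(\Omega y,y)
$$
of the equation $y''+\Omega^2y=f$. This gives an estimate for ordinary differential equations in any Hilbert space. We apply it to the compression of $1-\dv(a\nabla)$ to a frequency shell, which is automatically self-adjoint and positive. What remains is one commutator estimate at fixed time, which we derive from the product rule for the heat equation.

Several ingredients are borrowed. Smoothing the coefficients at the scale of the wavelength comes from \cite{CDGS}, and for scalar $\Omega$ the energy above is that of \cite{T}. Correctors obtained from linear operator equations are familiar in adiabatic theory \cite{ASY}, and a related matrix construction, for systems with coefficients independent of $x$, is in \cite{CDSFM3}. The formula that we use for $X$ is classical \cite{BR}. The commutator estimate is a square function form of those of Calder\'on \cite{C} and Coifman and Meyer \cite{CoM}. Its endpoint rests on a Carleson-type inequality, proved here by the known heat flow, or Bellman function, technique (see e.g. \cite{KS}). We claim no novelty for these two inequalities, but we prove both in full.

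Section \ref{s:result} contains the statement, Section \ref{s:tools} some notation and two short auxiliary estimates, and Section \ref{s:proof} the proof of the theorem.

\section{Main result}\label{s:result}

We write $\delta^2_\tau g(t)=g(t+\tau)+g(t-\tau)-2g(t)$, and $|\cdot|$ for the operator norm of a matrix. Fix $T>0$ and $n\ge1$. Let $a=(a_{jk})$ be a real symmetric $n\times n$ matrix on $[0,T]\times\R^n$, measurable in $t$. We assume that, for some positive constants $\lambda_0,\Lambda_0,C_0,C_1$ and all $t,x,x',\xi$,
\begin{gather}
\lambda_0|\xi|^2\le a(t,x)\xi\cdot\xi\le\Lambda_0|\xi|^2,\label{ell}\\
|a(t,x)-a(t,x')|\le C_1|x-x'|,\label{lip}\\
\int_\tau^{T-\tau}\sup_x|\delta^2_\tau a(t,x)|\,dt\le C_0\,\tau\qquad\text{for } 0<\tau<T/2.\label{zyg}
\end{gather}

\begin{theorem}\label{main}
Assume \eqref{ell}--\eqref{zyg} and let $\theta\in[0,1[$. Then every $u\in C^2([0,T],H^\infty(\R^n))$ satisfies
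\begin{multline}\label{est}
\sup_{0\le t\le T}\big(\|u(t)\|_{H^{1-\theta}}+\|\partial_tu(t)\|_{H^{-\theta}}\big)\\
\le C\Big(\|u(0)\|_{H^{1-\theta}}+\|\partial_tu(0)\|_{H^{-\theta}}+\int_0^T\|Lu(t)\|_{H^{-\theta}}\,dt\Big),
\end{multline}
where $C$ depends only on $\theta$, $T$, $n$ and the constants in \eqref{ell}--\eqref{zyg}.
\end{theorem}

\begin{rem}
In \cite[Theorem 2.1]{CDSF}, condition \eqref{zyg} is replaced by the pointwise bound $\sup_{t,x}|\delta_\tau^2a_{jk}(t,x)|\le C|\tau|$. Bounded coefficients with this property are continuous in $t$ and obviously satisfy \eqref{zyg}. So Theorem \ref{main} contains that result, including the endpoint $\theta=0$.
\end{rem}

\begin{rem}
It is asked in \cite[Remark 2.1]{CDSF} whether an integral condition like Tarama's is enough when $a$ depends on $x$. Theorem \ref{main} shows that it is, provided the supremum in $x$ is taken inside the integral. We use \eqref{zyg} because it makes the proof shorter: it is invariant under dilations of time, and it survives extension of $a$ by constants.
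\end{rem}

\section{Preliminary results}\label{s:tools}

From now on $\|\cdot\|$ denotes the norm of $L^2(\R^n)$ or of the Hilbert space at hand, as well as the corresponding operator norm.

\subsection{Frequency decomposition}

Put $J=1-\Delta$, so that $\|w\|_{H^\sigma}=\|J^{\sigma/2}w\|$. Fix a real function $\varphi\in C_0^\infty(]1/2,1[)$, not identically zero, and set
$$
Q_s=\varphi(sJ),\qquad 0<s<1.
$$
Plancherel's theorem and the substitution $r=s(1+|\xi|^2)$ give, for all $\sigma\in\R$,
\begin{equation}\label{sob}
\int_0^1\|Q_sw\|^2s^{\sigma-1}\,ds=c_\sigma\|w\|^2_{H^{-\sigma}},\qquad c_\sigma=\int_0^1\varphi(r)^2r^{\sigma-1}\,dr>0.
\end{equation}
The range of $Q_s$ lies in the space $\HH_s$ of those $y\in L^2$ whose Fourier transform vanishes outside the shell $1/2\le s(1+|\xi|^2)\le1$. We denote by $\Pi_s$ the orthogonal projection onto $\HH_s$.

\subsection{Operator-valued Zygmund functions}

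\begin{definition}
Let $K\ge1$. A weakly measurable family $B(t)$, $t\in\R$, of self-adjoint operators on a separable Hilbert space $\HH$ is \emph{$K$-admissible} if
$$
K^{-1}\le B(t)\le K\quad\text{for all }t,\qquad \int_\R\|\delta_\tau^2B(t)\|\,dt\le K|\tau|\quad\text{for all }\tau.
$$
\end{definition}

\begin{proposition}\label{p:smooth}
If $B$ is $K$-admissible, there is a smooth family of self-adjoint operators $G(t)$ such that $K^{-1}\le G\le K$, $\|G'\|\le C$, and
$$
\eta:=\|G-B\|+\|G''\|+\|G'\|^2\qquad\text{satisfies}\qquad\int_\R\eta\,dt\le C.
$$
Here $C$ depends only on $K$.
\end{proposition}

\begin{proof}
Let $G=\rho*B$ (a weak integral), where $\rho\in C_0^\infty(]-1,1[)$ is even and non-negative, with integral $1$. The pointwise bounds are clear. Since
$$
G-B=\int_0^1\rho(\tau)\,\delta^2_\tau B\,d\tau,\qquad G''=\int_0^1\rho''(\tau)\,\delta^2_\tau B\,d\tau,
$$
the first two terms of $\eta$ have bounded integrals. For the third we use Marchaud's telescoping identity, valid because $B$ is bounded:
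$$
B(t+\tau)-B(t)=-\sum_{j\ge0}2^{-j-1}\,(\delta^2_{2^j\tau}B)(t+2^j\tau).
$$
As $\int\|\delta_\tau^2B\|^2dt\le2K^2|\tau|$, the $j$-th term has $L^2(dt)$ norm at most $K2^{-j/2}$ for $|\tau|\le1$. Hence the left-hand side is bounded in $L^2(dt)$, uniformly for $|\tau|\le1$. The same is then true of $G'(t)=\int\rho'(\tau)\big(B(t-\tau)-B(t)\big)\,d\tau$.
\end{proof}

\subsection{Products along the heat flow}

For a real $b\in L^\infty(\R^n)$, for $w\in H^\infty(\R^n)$ and $s>0$, we write
$$
b_s=e^{s\Delta}b,\qquad w_s=e^{-sJ}w,\qquad h(s)=\|w_s\|_{H^1}.
$$
Leibniz's rule gives
\begin{equation}\label{prod}
(\partial_s+J)(b_sw_s)=-2\nabla b_s\cdot\nabla w_s.
\end{equation}
The function $h$ is non-increasing and, by Plancherel's theorem, for $r,\theta\ge0$,
\begin{equation}\label{h}
2\int_r^\infty h(s)^2\,ds=\|w_r\|^2,\qquad\int_0^\infty h(s)^2s^\theta\,ds=\frac{\Gamma(1+\theta)}{2^{1+\theta}}\,\|w\|^2_{H^{-\theta}}.
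\end{equation}

\begin{proposition}\label{p:carl}
If $|b|\le1$ and $\theta\ge0$, then
$$
\int_0^\infty\|w_s\nabla b_s\|^2s^\theta\,ds\le18\int_0^\infty h(s)^2s^\theta\,ds.
$$
\end{proposition}

\begin{proof}
Set $U=w_s\nabla b_s$ and $V=b_s\nabla w_s$. Then $\nabla(b_sw_s)=U+V$ and $\|V\|\le h$. Pairing \eqref{prod} with $b_sw_s$, we find
$$
-\frac12\frac d{ds}\|b_sw_s\|^2=\|b_sw_s\|^2+\|U+V\|^2+2\re(U,V)\ge\frac12\|U\|^2-8h^2.
$$
Therefore, for $r>0$, the first identity in \eqref{h} yields
$$
\int_r^\infty\|U\|^2ds\le\|w_r\|^2+16\int_r^\infty h^2ds=18\int_r^\infty h^2ds.
$$
If $\theta=0$, let $r\to0$. If $\theta>0$, multiply by $\theta r^{\theta-1}$ and integrate over $r>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

The time variable is dealt with by the following statement, which is proved in the next two subsections.

\begin{proposition}\label{p:ode}
Let $B$ be $K$-admissible on $\HH$. For all $\mu>0$, $t>0$ and $y\in C^2([0,t],\HH)$,
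$$
\mu\|y(t)\|+\|y'(t)\|\le C\Big(\mu\|y(0)\|+\|y'(0)\|+\int_0^t\|y''+\mu^2By\|\,dt'\Big),
$$
where $C$ depends only on $K$.
\end{proposition}

\subsection{Approximate energy}

The family $B(\cdot/\mu)$ is again $K$-admissible. Replacing $y$ by $y(\cdot/\mu)$, we may thus assume that $\mu=1$. Put $f=y''+By$, take $G$ and $\eta$ from Proposition \ref{p:smooth}, and let
$$
\Omega=G^{1/2},\qquad\text{so that}\qquad K^{-1/2}\le\Omega\le K^{1/2}.
$$
The binomial series in powers of $1-G/K$ shows that $\Omega$ is smooth in $t$. The map $S:Y\mapsto\Omega Y+Y\Omega$ on bounded operators has the inverse
$$
S^{-1}Z=\int_0^\infty e^{-r\Omega}Ze^{-r\Omega}\,dr,
$$
as one sees by differentiating the integrand in $r$. This inverse is smooth in $t$, has norm at most $K^{1/2}/2$, and preserves self-adjointness. We define the self-adjoint corrector $X=S^{-1}\Omega'$, that is,
\begin{equation}\label{syl}
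\Omega X+X\Omega=\Omega'.
\end{equation}
Differentiation of $\Omega^2=G$ and of \eqref{syl} gives
$$
S\Omega'=G',\qquad S\Omega''=G''-2(\Omega')^2,\qquad SX'=\Omega''-\Omega'X-X\Omega'.
$$
It follows that $\|\Omega'\|+\|X\|\le C\|G'\|$, and then that
\begin{equation}\label{X}
\|X\|\le C,\qquad\|X'\|+\|X\|^2\le C\eta.
\end{equation}
Our energy is
$$
E=(\Omega^{-1}v,v)+(\Omega y,y),\qquad\text{where}\quad v=y'+Xy.
$$
Since $X$ is bounded, $E$ is comparable to $\|y\|^2+\|y'\|^2$, with constants depending only on $K$.

\subsection{Time derivative of the approximate energy}

In terms of $y$ and $v$ the equation reads
$$
y'=v-Xy,\qquad v'=-\Omega^2y+Xv+g,\qquad g:=f+(G-B+X'-X^2)y.
$$
We differentiate $E$, using $(\Omega^{-1})'=-\Omega^{-1}\Omega'\Omega^{-1}$. The two terms $\pm2\re(\Omega y,v)$ cancel, and we are left with
\begin{align*}
E'={}&\big(\Omega^{-1}(\Omega X+X\Omega-\Omega')\Omega^{-1}v,\,v\big)\\
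&-\big((\Omega X+X\Omega-\Omega')y,\,y\big)+2\re(\Omega^{-1}g,v).
\end{align*}
The first two terms vanish by \eqref{syl}. By \eqref{X} we have $\|g\|\le\|f\|+C\eta\|y\|$, and so
$$
E'=2\re(\Omega^{-1}g,v)\le C\eta E+C\|f\|E^{1/2}.
$$
Since $\int\eta\le C$, Gr\"onwall's lemma proves Proposition \ref{p:ode}.\qed

\subsection{Commutator estimate}

Time plays no role in this subsection.

\begin{proposition}\label{p:comm}
Let $b$ be a real bounded Lipschitz function on $\R^n$, and let $\theta\in[0,1[$. For all $w\in H^\infty$,
$$
\int_0^1\big\|[Q_s,b]w\big\|^2s^{\theta-2}\,ds\le C\,\|\nabla b\|_{L^\infty}^2\|w\|^2_{H^{-\theta}},
$$
where $C$ depends only on $n$, $\theta$ and the fixed function $\varphi$.
\end{proposition}

\begin{proof}
We may assume that $\|\nabla b\|_{L^\infty}\le1$. Factor $Q_s=sM_sJe^{-sJ}$, where $M_s=\psi(sJ)$ and $\psi(r)=\varphi(r)e^r/r$. The convolution kernel of $M_s$ is $s^{-n/2}\kappa_s(x/\sqrt s)$, where the functions $\hat\kappa_s(\xi)=\psi(s+|\xi|^2)$, $0<s<1$, form a bounded subset of $C_0^\infty$. Young's inequality therefore gives $\|[M_s,b]\|\le C\sqrt s$. Since also $\|b_s-b\|_{L^\infty}\le C\sqrt s$, we have
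\begin{equation}\label{M}
\|M_s\|\le C,\qquad\|M_sJ\|\le C/s,\qquad\|M_sb_s-bM_s\|\le C\sqrt s.
\end{equation}
By \eqref{prod} and Duhamel's formula,
$$
e^{-sJ}(bw)=b_sw_s+D_s,\qquad D_s=2\int_0^se^{-(s-r)J}(\nabla b_r\cdot\nabla w_r)\,dr.
$$
Apply $M_sJ$, expand $J(b_sw_s)$, and subtract $s^{-1}bQ_sw=bM_sJw_s$. The result is
\begin{equation}\label{id}
s^{-1}[Q_s,b]w=M_sJD_s+(M_sb_s-bM_s)Jw_s-M_s\big(2\nabla b_s\cdot\nabla w_s+w_s\Delta b_s\big).
\end{equation}
Let $\bar h(s)=\int_0^1h(rs)\,dr$ be the mean of $h$ on $[0,s]$. As $h$ is non-increasing,
$$
\|D_s\|\le2s\bar h(s),\qquad\sqrt s\,\|Jw_s\|\le h(s/2)\le2\bar h(s),\qquad\|\nabla w_s\|\le\bar h(s).
$$
Thus \eqref{M} and \eqref{id} give
$$
s^{-1}\big\|[Q_s,b]w\big\|\le C\big(\bar h(s)+\|w_s\Delta b_s\|\big).
$$
In $L^2(]0,\infty[,s^\theta ds)$, both terms on the right have norm at most a constant times that of $h$. For $\bar h$ this follows from Minkowski's inequality, with the constant $\int_0^1r^{-(1+\theta)/2}dr$, which is finite because $\theta<1$. For the other term it follows from Proposition \ref{p:carl}, applied to $\partial_1b,\dots,\partial_nb$. The second identity in \eqref{h} completes the proof.
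\end{proof}

\subsection{Final estimate}

Extend $a$ by $a(0,x)$ for $t<0$ and by $a(T,x)$ for $t>T$. Outside $[\tau,T-\tau]$, the difference $\delta_\tau^2a$ is bounded by $2\Lambda_0$ and vanishes except on a set of times of length at most $4\tau$. Hence
$$
\int_\R\sup_x|\delta^2_\tau a(t,x)|\,dt\le(C_0+8\Lambda_0)\,\tau\qquad\text{for all }\tau>0.
$$
For $0<s<1$, define an operator on $\HH_s$ by $B_s(t)y=s\,\Pi_s\big(y-\dv(a(t)\nabla y)\big)$, so that
$$
(B_s(t)y,z)=s(y,z)+s(a(t)\nabla y,\nabla z),\qquad y,z\in\HH_s.
$$
On $\HH_s$ we have $\frac12\|y\|^2\le s\|y\|^2_{H^1}\le\|y\|^2$. Consequently $B_s(t)$ is self-adjoint and
$$
\tfrac12\min(1,\lambda_0)\le B_s(t)\le\max(1,\Lambda_0),\qquad\|\delta_\tau^2B_s(t)\|\le\sup_x|\delta_\tau^2a(t,x)|.
$$
So $B_s$ is $K$-admissible, with $K$ independent of $s$.

Now let $u\in C^2([0,T],H^\infty)$. The function $y=Q_su$ takes values in $\HH_s$ and solves
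$$
y''+s^{-1}B_sy=Q_s(Lu+u)+\sum_{j,k}\Pi_s\partial_j\big([Q_s,a_{jk}]\partial_ku\big).
$$
Since $\|\Pi_s\partial_j\|\le s^{-1/2}$, Proposition \ref{p:ode} with $\mu=s^{-1/2}$ shows that the quantity $e_s=s^{-1/2}\|Q_su\|+\|Q_s\partial_tu\|$ satisfies
$$
e_s(t)\le Ce_s(0)+C\int_0^t\Big(\|Q_s(Lu+u)\|+s^{-1/2}\sum_{j,k}\big\|[Q_s,a_{jk}]\partial_ku\big\|\Big)\,dt'.
$$
Take the norm in $L^2(]0,1[,s^{\theta-1}ds)$ and use Minkowski's inequality. By \eqref{sob}, the norm of $e_s(t)$ is comparable to
$$
N(t)=\|u(t)\|_{H^{1-\theta}}+\|\partial_tu(t)\|_{H^{-\theta}}.
$$
By \eqref{sob}, \eqref{lip} and Proposition \ref{p:comm}, the norm of the integrand is at most $C(\|Lu\|_{H^{-\theta}}+\|u\|_{H^{1-\theta}})$. Therefore
$$
N(t)\le CN(0)+C\int_0^t\big(\|Lu(t')\|_{H^{-\theta}}+N(t')\big)\,dt',
$$
and Gr\"onwall's lemma gives \eqref{est}.\qed

\end{document}
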